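# The classical limit of the Nelson model by one Gronwall inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ammari and Falconi proved that, for general states of the Nelson model with ultraviolet cutoff, Wigner measures are transported by the Schrödinger–Klein–Gordon flow. Their proof derives a Liouville equation in infinite dimensions and invokes a uniqueness theorem from measure transportation. We give a short, direct proof. We map $L^2$ of the initial Wigner measure into Fock space, and compare the Heisenberg fields with the classical fields by the Gronwall argument that proves uniqueness for the classical equation. The proof uses no result from the theory of Wigner measures, and it also gives all multi-time correlations. We also prove their second theorem, on the ground state energy, by a short argument that gives an explicit rate and needs no confining potential.

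## 1. Setting and results

### The model

Let $\mathfrak h=L^2(\mathbb R^d)$ and $\mathscr Z=\mathfrak h\oplus\mathfrak h$. Scalar products are antilinear on the left. The Fock space is
$$\mathscr H=\Gamma_s(\mathscr Z)=\bigoplus_{n\ge0}\mathscr H_n,\qquad \mathscr H_n=L^2_s(\mathbb R^{dn})\otimes\Gamma_s(\mathfrak h).$$
For $0<\varepsilon\le1$, the nucleon and meson fields satisfy
$$[\psi(f),\psi^*(f')]=[a(f),a^*(f')]=\varepsilon\langle f,f'\rangle .$$
Second quantizations $d\Gamma$ carry the same factor $\varepsilon$. So do the nucleon number $N_1$, the meson number $N_2$, and $N=N_1+N_2$.

Let $T=-\Delta/2M+V$ and $\omega(k)=\sqrt{k^2+m_0^2}$, with $M>0$ and $m_0\ge0$. Let $\chi$ be a real cutoff function. As in [1], we assume
$$0\le V\in L^2_{\rm loc}(\mathbb R^d),\qquad g:=\omega^{-1/2}\chi\in L^2(\mathbb R^d).\tag{A}$$
Put $g_x(k)=g(k)e^{-ik\cdot x}$ and $B(f)=a^*(f)+a(f)$. The Nelson Hamiltonian is
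$$H=H_0+H_I,\qquad H_0=d\Gamma(T\oplus\omega),\qquad H_I|_{\mathscr H_n}=\varepsilon\sum_{j=1}^nB(g_{x_j}).$$
We write $S=H_0+N+1$.

The classical equation is the Schrödinger–Klein–Gordon system
$$i\partial_tz_1=\bigl(T+2\operatorname{Re}\langle g_x,z_2\rangle\bigr)z_1,\qquad i\partial_tz_2=\omega z_2+\int g_x\,|z_1(x)|^2\,dx.\tag{1}$$
Its nonlinearity is a bounded real-quadratic map on $\mathscr Z$, so Picard iteration gives unique local mild solutions. The potential is real, hence
$$\|z_1(t)\|=\|z_1\|,\qquad \|z_2(t)\|\le\|z_2\|+|t|\,\|g\|\,\|z_1\|^2 .$$
Thus (1) has a global continuous flow $\Phi_t$ on $\mathscr Z$.

For $\xi=\xi_1\oplus\xi_2\in\mathscr Z$, set
$$\phi(\xi)=\frac{\psi^*(\xi_1)+\psi(\xi_1)+B(\xi_2)}{\sqrt2},\qquad W(\xi)=e^{i\phi(\xi)},\qquad e_\xi(z)=e^{i\sqrt2\operatorname{Re}\langle\xi,z\rangle}.$$
Let $(\varrho_\varepsilon)$ be normal states and $\mu$ a Borel probability measure on $\mathscr Z$. We write $\varrho_\varepsilon\to\mu$ along a sequence $\varepsilon\to0$ if
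$$\operatorname{Tr}[\varrho_\varepsilon W(\xi)]\to\int e_\xi\,d\mu\qquad\text{for all }\xi\in\mathscr Z.$$
The set of all such limits, the *Wigner measures*, is denoted by $\mathscr M(\varrho_\varepsilon)$. For vectors, states and operators we write
$$v(t)=e^{-itH/\varepsilon}v,\qquad \varrho(t)=e^{-itH/\varepsilon}\varrho\, e^{itH/\varepsilon},\qquad X_t=e^{itH/\varepsilon}Xe^{-itH/\varepsilon}.$$

### Results

**Theorem 1.** *Assume (A), and let $(\varrho_\varepsilon)$ be normal states such that*
$$\lim_{R\to\infty}\limsup_{\varepsilon\to0}\operatorname{Tr}[\varrho_\varepsilon\mathbf 1(S>R)]=0.\tag{T}$$

*(i) For every $t\in\mathbb R$,*
$$\mathscr M(\varrho_\varepsilon(t))=\{(\Phi_t)_\#\mu:\ \mu\in\mathscr M(\varrho_\varepsilon)\}.$$

*(ii) If $\varrho_\varepsilon\to\mu$ along a sequence, then along the same sequence, for all $m\ge1$, $t_j\in\mathbb R$ and $\xi_j\in\mathscr Z$,*
$$\operatorname{Tr}\bigl[\varrho_\varepsilon W_{t_1}(\xi_1)\cdots W_{t_m}(\xi_m)\bigr]\longrightarrow\int\prod_{j=1}^me_{\xi_j}(\Phi_{t_j}z)\,d\mu(z).$$

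The main theorem of Ammari and Falconi [1, Theorem 1.1] is (i) under the hypothesis $\sup_\varepsilon\operatorname{Tr}[\varrho_\varepsilon S^\delta]<\infty$ for some $\delta>0$. That hypothesis implies (T) by Markov's inequality.

For $\lambda>0$, let $E(\lambda)$ be the infimum of the classical energy
$$h(z)=\bigl\langle z_1,(T+2\operatorname{Re}\langle g_x,z_2\rangle)z_1\bigr\rangle+\langle z_2,\omega z_2\rangle$$
over $z\in D(T^{1/2})\oplus D(\omega^{1/2})$ with $\|z_1\|=\lambda$.

**Theorem 2.** *Assume (A) and $\kappa:=\|\chi/\omega\|<\infty$, which is automatic if $m_0>0$. If $n\varepsilon=\lambda^2$, then*
$$E(\lambda)-\frac{3\lambda^4\kappa^2}{n}\le\inf\sigma(H|_{\mathscr H_n})\le E(\lambda).$$

Theorem 1.2 of [1] is the resulting convergence as $n\to\infty$. It is proved there without a rate, for $m_0>0$ and confining $V$.

### Previous work

For special initial states, such as coherent states and condensates, the classical limit can be proved by Hepp's method [9, 10] or by counting methods [11], with error bounds. These results do not cover general states. A general Wigner measure can be diffuse, and mass can be lost in the limit.

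For general states, the proof in [1] follows the method of Ammari and Nier [2, 3]. It has four main stages.

1. Extract one subsequence along which Wigner measures exist at all times.
2. Pass to the limit in a Duhamel formula, using the convergence theorem for Wick operators with compact symbols and a regularization of the remaining symbol.
3. Convert the limit into a Liouville equation for a continuous curve of measures on $\mathscr Z$.
4. Apply a uniqueness theorem for this equation [3, Appendix C], which rests on the superposition principle of Ambrosio, Gigli and Savaré [4].

Ammari and Liard [5] and Rouffort [6] later improved the uniqueness step. The scheme was also extended to the renormalized model [7]. As far as I know, it remains the simplest available route to Theorem 1(i). The recent work of Nam, Zhu and Zhu [8], on multi-time correlations for Gibbs states of a different model, also passes through a Liouville equation and a superposition principle.

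### What is new

The proof below uses none of these four stages. It does not even use the existence theorem for Wigner measures. Beyond standard Hilbert space and measure theory, it needs only Rellich's compactness theorem and the Fock space formulas (2)–(4) below.

The idea comes from the uniqueness proof for (1). Write $z_1(t)$ as a unitary propagator applied to $z_1(0)$. For two solutions with the same data:

- the difference of the nucleon fields is bounded by that of the propagators;
- the difference of the meson fields is bounded by the time integral of that of the nucleon fields;
- the difference of the propagators is bounded by the time integral of that of the meson fields.

None of these estimates uses commutativity, and the Heisenberg fields solve (1) exactly. So we may take one solution to be quantum and the other classical, once an operator $J:L^2(\mu)\to\mathscr H$ allows us to subtract them. The definition of a Wigner measure supplies such an operator.

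Comparing different Hilbert spaces by identification operators goes back to Trotter [12]; see also Kuwae and Shioya [13]. That device is used in [8] to formulate convergence of generators. The new step here is a closed Gronwall inequality for the intertwining error. Part (ii) and the weaker hypothesis (T) come at no extra cost. The argument uses the ultraviolet cutoff, and it gives no rate in Theorem 1.

The proof of Theorem 2 adapts the device, due to Lévy-Leblond [14] and Lieb and Yau [15], of treating some particles as fixed sources for the others.

## 2. The equations of motion

We use the following textbook formulas [16]:
$$\|B(f)v\|\le2\|f\|\,\|(N_2+1)^{1/2}v\|,\qquad\|\phi(\xi)^jv\|\le C\|\xi\|^j\|(N+1)^{j/2}v\|\quad(j=1,2),\tag{2}$$
$$W(\xi)W(\eta)=e^{-i\varepsilon\operatorname{Im}\langle\xi,\eta\rangle/2}\,W(\xi+\eta).\tag{3}$$
Let $K=(T\oplus\omega)+1$, so that $S=d\Gamma(K)+1$. For $\xi\in D(K)$, the operator $W(\xi)$ preserves $D(S)$, and
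$$W(\xi)^*SW(\xi)=S+\varepsilon\phi(iK\xi)+\tfrac{\varepsilon^2}2\langle\xi,K\xi\rangle.\tag{4}$$

The differentiations below are justified by a routine fact at fixed $\varepsilon$, which is proved in the Appendix.

> **(D)** On $\mathfrak h^{\otimes n}\otimes\Gamma_s(\mathfrak h)$, with no symmetry imposed on the nucleons, $H$ is essentially self-adjoint on $D(S)$. If $v\in D(S)$, then $v(t)\in D(S)$ and $\|Sv(t)\|$ is locally bounded. In particular $S^{1/2}v(t)$ is continuous.

Fix $R\ge1$ and put $\mathscr H^R=\mathbf 1(S\le R)\mathscr H$. Constants $C$ may depend on $R$ and on a bounded time interval, but not on $\varepsilon$. An operator acting on one factor of a tensor product keeps its name on the product.

### The quantum equations

We regard the nucleon field as a single operator $\psi$ from $\mathscr H$ to $\mathfrak h\otimes\mathscr H=L^2(\mathbb R^d_x;\mathscr H)$. On $\mathscr H_n$ it is $\sqrt{n\varepsilon}$ times the inclusion $\mathscr H_n\subset\mathfrak h\otimes\mathscr H_{n-1}$. Thus, for $f\in\mathfrak h$ and an operator $q$ on $\mathfrak h$,
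$$\psi(f)=\langle f|\psi,\qquad\psi^*(f)v=\psi^*(f\otimes v),\qquad\psi^*q\psi=d\Gamma(q\oplus0).$$
In particular,
$$\|(T+1)^{1/2}\psi v\|\le\|S^{1/2}v\|.\tag{5}$$

Let $A$ act on $L^2(\mathbb R^d_x;\mathscr H)$ as $B(g_x)$ at the point $x$. Put
$$H'=H+\varepsilon(T+A),\qquad U_t=e^{itH/\varepsilon}e^{-itH'/\varepsilon}.$$
The unitary $U_t$ is the propagator of $T+A_t$. On $\mathfrak h\otimes\mathscr H_{n-1}$, the operator $H'$ is just the $n$-nucleon Hamiltonian. Hence $\psi e^{-itH/\varepsilon}=e^{-itH'/\varepsilon}\psi$, the usual pull-through formula. It says that
$$\psi_t=U_t\psi.\tag{6}$$

For $f\in\mathfrak h$, put $q^f_r(x)=2\operatorname{Im}\langle e^{ir\omega}f,g_x\rangle$. Then $\|q^f_r\|_\infty\le2\|f\|\|g\|$. By the Riemann–Lebesgue lemma, $q^f_r$ belongs to $C_0(\mathbb R^d)$, the continuous functions vanishing at infinity.

For $f\in D(\omega)$, the commutation relations give
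$$\tfrac i\varepsilon[H,B(f)]=B(i\omega f)+\psi^*q^f_0\psi$$
as forms on $D(S)\cap\mathscr H_n$. Differentiating $s\mapsto B_s(e^{i(t-s)\omega}f)$ in the form sense and integrating, we obtain
$$B_t(f)=B(e^{it\omega}f)+\int_0^t\psi_s^*\,q^f_{t-s}\,\psi_s\,ds\qquad\text{on }\mathscr H^R.\tag{7}$$
By (2) and density, this holds for all $f\in\mathfrak h$.

We need two estimates that are uniform in $\varepsilon$. The second expresses that nucleons far away stay far away. Fix $w\in C_c^\infty(\mathbb R^d;[0,1])$ equal to $1$ near $0$, and put $w_L(x)=w(x/L)$ for $L\ge1$.

**Lemma 3.** *For $v\in\mathscr H^R$, with $C$ independent of $L$,*
$$\text{(a)}\ \ \|S^{1/2}v(t)\|\le C\|v\|,\qquad\qquad\text{(b)}\ \ \|w_L\psi_tv-U_tw_L\psi v\|\le\frac CL\|v\|.$$

*Proof.* (a) Write $\langle\cdot\rangle_t$ for the expectation in $v(t)$. The bound $N_1\le R$ is conserved, and $\frac i\varepsilon[H,N_2]=-\varepsilon\sum_jB(ig_{x_j})$. By (2), both $|\frac d{dt}\langle N_2\rangle_t|$ and $|\langle H_I\rangle_t|$ are at most $2R\|g\|\langle N_2+1\rangle_t$. Gronwall's lemma bounds $\langle N_2\rangle_t$. Conservation of $\langle H\rangle_t$ then bounds $\langle H_0\rangle_t$.

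(b) Multiplication by $w_L$ preserves $D(T)$, and
$$[T,w_L]=-\tfrac1{2M}(\Delta w_L+2\nabla w_L\cdot\nabla).$$
Since $V\ge0$, we have $\|[T,w_L](T+1)^{-1/2}\|\le C/L$. The vector
$$U_s^*w_L\psi_sv=e^{isH'/\varepsilon}w_Le^{-isH'/\varepsilon}\psi v$$
has derivative $ie^{isH'/\varepsilon}[T,w_L]\psi v(s)$. By (5) and (a), the norm of this derivative is at most $C\|v\|/L$. Integrate from $0$ to $t$. ∎

### The classical equations

Let $\mu$ be a Borel probability measure on $\mathscr Z$. Put $\mathbb B_R=\{z:\|z\|^2\le R\}$ and $\mathscr K=L^2(\mathbb B_R,\mu)$, so that
$$\mathfrak h\otimes\mathscr K=L^2(\mathbb B_R,\mu;\mathfrak h)=L^2(\mathbb R^d_x;\mathscr K).$$
Write $z(t)=\Phi_tz$. Each field operator $X$ above has a classical counterpart $X^c$, which acts pointwise in the initial datum $z$:

- $B^c_t(f)$, $\phi^c_t(\xi)$ and $W^c_t(\xi)$ multiply by $2\operatorname{Re}\langle f,z_2(t)\rangle$, $\sqrt2\operatorname{Re}\langle\xi,z(t)\rangle$ and $e_\xi(z(t))$, respectively.
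- $\psi^c_t:\mathscr K\to\mathfrak h\otimes\mathscr K$ sends $F$ to $F(z)z_1(t)$. Its norm is at most $\sqrt R$.
- $A^c_t$ acts as $B^c_t(g_x)$ at the point $x$.
- $U^c_t$ is the unitary propagator of $T+A^c_t$, given by the Dyson series.

All these operators are bounded, locally uniformly in $t$. Counterparts of sums, products and adjoints are formed term by term, and an operator on $\mathfrak h$ is its own counterpart.

The integral form of (1) says exactly that **the classical operators also satisfy (6) and (7).**

## 3. The Gronwall argument

In this section $\varepsilon$ runs through a sequence tending to $0$.

**Proposition 4.** *Let $J=J_\varepsilon:\mathscr K\to\mathscr H^R$ be linear maps with $\|J\|\le2$. Suppose that*
$$W(\xi)J-JW^c(\xi)\to0\quad\text{strongly, for all }\xi\in D(K).$$
*Then $W_t(\xi)J-JW^c_t(\xi)\to0$ strongly, for all $t\in\mathbb R$ and $\xi\in\mathscr Z$.*

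*Proof.* We take $t\ge0$; negative times are treated in the same way. Define the *defect* of $X$ by
$$\operatorname{def}(X)=\sup_{\|F\|\le1}\ \limsup_{\varepsilon\to0}\|(XJ-JX^c)F\|.$$
Here $F$ ranges over $\mathscr K$ or $\mathfrak h\otimes\mathscr K$, whichever $X^c$ acts on. The defect is a seminorm, and it vanishes exactly when $XJ-JX^c\to0$ strongly.

Classical operators do not depend on $\varepsilon$. Therefore the identities
$$XYJ-JX^cY^c=X(YJ-JY^c)+(XJ-JX^c)Y^c,$$
$$U_t^*J-JU_t^{c*}=-U_t^*(U_tJ-JU_t^c)U_t^{c*}$$
give
$$\operatorname{def}(XY)\le\|X\|\operatorname{def}(Y)+\operatorname{def}(X)\|Y^c\|,\qquad\operatorname{def}(U_t^*)\le\operatorname{def}(U_t),\tag{8}$$
where $\|X\|$ is a bound uniform in $\varepsilon$.

We apply $\psi_t^*$ only to vectors in $\mathfrak h\otimes\mathbf 1(N_1\le R-1)\mathscr H$. This space contains the ranges of $1\otimes J$ and $\psi_tJ$. It is invariant under $U_t$, $U_t^*$ and bounded operators on $\mathfrak h$. On it $\|\psi_t^*\|\le\sqrt R$, and we use this bound in (8).

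Put $u(t)=\operatorname{def}(U_t)\le4$. This function is measurable, because the supremum can be taken over a countable dense set. We will show that $u=0$.

**Step 1: time zero.** Use $|y-(e^{iry}-1)/(ir)|\le ry^2/2$ for $y\in\mathbb R$ and $r>0$. With (2) and the hypothesis, it gives $\operatorname{def}(\phi(\xi))\le Cr\|\xi\|^2$ for $\xi\in D(K)$. So this defect is zero.

Since $\operatorname{def}(\phi(\xi))\le C\|\xi\|$ for every $\xi$, it is zero for all $\xi\in\mathscr Z$. By linearity, $B(f)$, $\psi(f)$ and $\psi^*(f)$ have zero defect. We claim that also
$$\operatorname{def}(\psi^*)=0,\qquad\operatorname{def}(w_L\psi)=0.\tag{9}$$

The first equality holds because $\psi^*J-J\psi^{c*}$ is uniformly bounded and tends to zero on the vectors $f\otimes F$.

For the second, let $P$ be the projection onto the first $m$ vectors of an orthonormal basis $(f_j)$ of $\mathfrak h$. Then $Pw_L\psi=\sum_{j\le m}f_j\otimes\psi(w_Lf_j)$ has zero defect. By (5),
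$$\|(1-P)w_L\psi J\|\le2\sqrt R\,\|(1-P)w_L(T+1)^{-1/2}\|.$$
The right side does not depend on $\varepsilon$. It tends to $0$ as $m\to\infty$, since $w_L(T+1)^{-1/2}$ is compact by Rellich's theorem. Also $(1-P)w_L\psi^cF\to0$ for each $F$. This proves (9).

The cutoff $w_L$ is needed here because nucleons may escape to infinity as $\varepsilon\to0$.

**Step 2: the propagator controls the nucleon field.** We claim that
$$\operatorname{def}(\psi_t^*)\le\sqrt R\,u(t),\qquad\operatorname{def}(q\psi_t)\le\sqrt R\,\|q\|_\infty\,u(t)\quad\text{for }q\in C_0(\mathbb R^d).\tag{10}$$
The first bound follows from $\psi_t^*=\psi^*U_t^*$, (8) and (9).

For the second, (8) and (9) give $\operatorname{def}(qU_tw_L\psi)\le\sqrt R\,\|q\|_\infty u(t)$ for every $L$. As $L\to\infty$, Lemma 3(b) gives
$$\|(q\psi_t-qU_tw_L\psi)J\|\le C\|q(1-w_L)\|_\infty+C\|q\|_\infty/L\longrightarrow0,$$
uniformly in $\varepsilon$. On the classical side, $qU^c_tw_L\psi^cF\to q\psi^c_tF$ for each $F$. This proves (10).

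**Step 3: the nucleon field controls the meson field.** By (8) and (10),
$$\operatorname{def}(\psi_s^*q\psi_s)\le2R\|q\|_\infty u(s)\qquad\text{for }q\in C_0(\mathbb R^d).$$
Compare (7) with its classical version. The free term has zero defect by Step 1. The integrands are uniformly bounded, so Fatou's lemma for $\limsup$ gives
$$\operatorname{def}(B_t(f))\le4R\|f\|\|g\|\int_0^tu(s)\,ds.\tag{11}$$

By (2) and Lemma 3(a), $\|B_t(g_x)J\|\le C$ uniformly in $x$. For $G\in L^2(\mathbb R^d_x;\mathscr K)$ we may therefore apply Fatou's lemma to
$$\|(A_tJ-JA^c_t)G\|^2=\int\bigl\|\bigl(B_t(g_x)J-JB^c_t(g_x)\bigr)G(x)\bigr\|^2dx.$$
Together with (11), this gives
$$\operatorname{def}(A_t)\le4R\|g\|^2\int_0^tu(s)\,ds.\tag{12}$$

**Step 4: the meson field controls the propagator.** The operators $T$ and $J$ act on different factors, so $T$ cancels in Duhamel's formula:
$$U_t^*JU^c_t-J=i\int_0^tU_s^*\,(A_sJ-JA^c_s)\,U^c_s\,ds.\tag{13}$$

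To justify (13), write $U_s^*JU^c_s=Y(s)Z(s)$ with $Y(s)=U_s^*Je^{-isT}$ and $Z(s)=e^{isT}U^c_s$. The strong derivative of $Z$ is $-ie^{isT}A^c_sU^c_s$. For $f\in D(T)$,
$$Y(s)(f\otimes F)=e^{isH'/\varepsilon}\bigl(e^{-isT}f\otimes e^{-isH/\varepsilon}JF\bigr).$$
By (D), $Y'(s)=iU_s^*A_sJe^{-isT}$ on such vectors. This operator is locally bounded in $s$ and strongly continuous, so the formula for $Y'$ extends to all vectors. The product rule gives (13).

Since $U_t$ is unitary, (13), Fatou's lemma and (12) yield
$$\boxed{\,u(t)\le4R\|g\|^2\int_0^t\!\!\int_0^su(r)\,dr\,ds.\,}$$
As $u$ is bounded, Gronwall's lemma gives $u=0$.

**Step 5: back to Weyl operators.** By (10) and (11), $\psi_t^*(f)$ and $B_t(f)$ have zero defect. If $f$ has compact support, then $\psi_t(f)=\langle f|w_L\psi_t$ for large $L$. So $\psi_t(f)$ has zero defect too, and by density this holds for all $f$.

Hence $\phi_t(\xi)J-J\phi^c_t(\xi)\to0$ strongly. These operators are uniformly bounded, by (2) and Lemma 3(a). We conclude by dominated convergence in
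$$W_t(\xi)J-JW^c_t(\xi)=i\int_0^1e^{i(1-r)\phi_t(\xi)}\bigl(\phi_t(\xi)J-J\phi^c_t(\xi)\bigr)e^{ir\phi^c_t(\xi)}\,dr.\qquad∎$$

## 4. Proof of Theorem 1

Every normal state is represented by a unit vector of $\mathscr H\otimes\ell^2$. Sections 2 and 3 are unchanged on this space, with all operators acting trivially on $\ell^2$. We may therefore assume that $\varrho_\varepsilon$ is given by a unit vector $\Psi=\Psi_\varepsilon$.

We first prove (ii). Suppose that $\varrho_\varepsilon\to\mu$ along a sequence.

**Construction of $J$.** We construct maps $J=J_\varepsilon:L^2(\mu)\to\mathscr H$ such that
$$\|J\|\le2,\qquad\|Je_\xi-W(\xi)\Psi\|\to0\quad\text{for all }\xi\in\mathscr Z.\tag{14}$$

For a finite formal sum $p=\sum c_je_{\xi_j}$, put $\hat p=\sum c_jW(\xi_j)$. By (3) and the definition of $\mu$,
$$\langle\hat p\,\Psi,\hat p'\,\Psi\rangle\to\langle p,p'\rangle_{L^2(\mu)}.\tag{15}$$
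These sums are dense in the separable space $L^2(\mu)$, because a finite complex Borel measure on $\mathscr Z$ is determined by its Fourier transform. By continuity in $\xi$, those with frequencies in $D(K)$ are also dense.

By Gram–Schmidt, choose an orthonormal basis $(p_j)$, finite or infinite, consisting of such sums. Put
$$J^{(m)}F=\sum_{j\le m}\langle p_j,F\rangle\,\hat p_j\Psi,\qquad J^{(0)}=0.$$
By (15), $\|J^{(m)}\|\to1$ for each fixed $m\ge1$. Let $m(\varepsilon)$ be the largest $m\le1/\varepsilon$ with $\|J^{(m)}\|\le2$. Then $m(\varepsilon)\to\infty$. Set $J=J^{(m(\varepsilon))}$.

If $p$ is a finite combination of the $p_j$, then $Jp=\hat p\Psi$ for small $\varepsilon$. So (15) gives
$$\limsup_{\varepsilon\to0}\|Je_\xi-W(\xi)\Psi\|\le3\|e_\xi-p\|_{L^2(\mu)}.$$
The right side can be made arbitrarily small, which proves (14).

For every $F\in L^2(\mu)$ we now have
$$\langle\Psi,JF\rangle\to\int F\,d\mu,\qquad\|W(\xi)JF-J(e_\xi F)\|\to0.\tag{16}$$
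Indeed, for $F=e_\eta$ this follows from (14) and (3), and it extends by density.

**Truncation.** Let $\theta:[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Put
$$J^R=\theta(S/R)\,J\,\mathbf 1_{\mathbb B_R}.$$
For $\xi\in D(K)$, formulas (2) and (4) and the resolvent identity give $\|[S^{-1},W(\xi)]\|=O(\varepsilon)$. The operator $\theta(S/R)$ is a fixed continuous function of $S^{-1}$, whose spectrum lies in $[0,1]$. Polynomial approximation therefore gives
$$\|[\theta(S/R),W(\xi)]\|\to0\qquad(\varepsilon\to0).\tag{17}$$
By (16) and (17), the restriction of $J^R$ to $L^2(\mathbb B_R,\mu)$ satisfies the hypotheses of Proposition 4.

Moreover,
$$\lim_{R\to\infty}\limsup_{\varepsilon\to0}\|(J-J^R)F\|=0\qquad\text{for all }F\in L^2(\mu).\tag{18}$$
By density it suffices to check this for $F=e_\xi$ with $\xi\in D(K)$. In that case (14) and (17) bound the $\limsup$ by
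$$\limsup_{\varepsilon\to0}\|(1-\theta(S/R))\Psi\|+2\mu(\mathscr Z\setminus\mathbb B_R)^{1/2},$$
which tends to $0$ by (T).

**Proof of (ii).** Apply Proposition 4 to $J^R$, and let $R\to\infty$ using (18). For all $t$, $\xi$ and $F\in L^2(\mu)$, we obtain
$$\bigl\|W_t(\xi)JF-J\bigl((e_\xi\circ\Phi_t)F\bigr)\bigr\|\to0.$$
Start from $\|\Psi-J1\|\to0$ and apply this $m$ times:
$$\Bigl\|W_{t_1}(\xi_1)\cdots W_{t_m}(\xi_m)\Psi-J\prod_{j=1}^me_{\xi_j}\circ\Phi_{t_j}\Bigr\|\to0.$$
Taking the scalar product with $\Psi$ and using (16) proves (ii).

**Proof of (i).** The inclusion $\supset$ is (ii) with $m=1$.

For the converse, Lemma 3(a) gives
$$\|\mathbf 1(S>R')\Psi(t)\|\le\|\mathbf 1(S>R)\Psi\|+C_{R,t}/\sqrt{R'}.$$
So the family $(\varrho_\varepsilon(t))$ also satisfies (T). Suppose that $\varrho_\varepsilon(t)\to\nu$ along a sequence. Applying (ii) to this family at time $-t$ gives $\varrho_\varepsilon\to\mu:=(\Phi_{-t})_\#\nu$ along the same sequence. Hence $\mu\in\mathscr M(\varrho_\varepsilon)$ and $\nu=(\Phi_t)_\#\mu$. ∎

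## 5. Proof of Theorem 2

**Upper bound.** Take $z\in D(T)\oplus D(\omega)$ with $\|z_1\|=\lambda$. Let $\Omega_{z_2}$ be the normalized coherent vector with $a(f)\Omega_{z_2}=\langle f,z_2\rangle\Omega_{z_2}$. Since $n\varepsilon=\lambda^2$, the vector $(z_1/\lambda)^{\otimes n}\otimes\Omega_{z_2}$ has energy exactly $h(z)$. Such $z$ are dense in the constraint set for the form norm, in which $h$ is continuous. Thus $\inf\sigma(H|_{\mathscr H_n})\le E(\lambda)$.

**Lower bound.** Put $G_x=\omega^{-1/2}g_x$, so that $\|G_x\|=\kappa$. Let $X=\varepsilon\sum_jG_{x_j}$, an $\mathfrak h$-valued function of the nucleon positions.

Completing the square gives $d\Gamma(\omega)+B(f)\ge-\|\omega^{-1/2}f\|^2$. Hence, as forms on the core $D(S)\cap\mathscr H_n$,
$$H\ge\varepsilon\sum_{j=1}^nT_j-\|X\|^2.\tag{19}$$

With $y=\omega^{1/2}z_2$, the definition of $E(\lambda)$ gives the one-particle operator inequality
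$$\lambda^2\bigl(T+2\operatorname{Re}\langle G_x,y\rangle\bigr)+\|y\|^2\ge E(\lambda).$$
It holds for a dense set of $y\in\mathfrak h$, and hence for all $y$.

Apply it in the variable $x_j$ with $y=-(X-\varepsilon G_{x_j})$. This is allowed because $y$ depends only on the other positions. We get
$$\lambda^2T_j-2(\lambda^2+\varepsilon)\operatorname{Re}\langle G_{x_j},X\rangle+\|X\|^2+(2\lambda^2\varepsilon+\varepsilon^2)\kappa^2\ge E(\lambda).$$
Average over $j$, using $\frac1n\sum_jG_{x_j}=X/\lambda^2$:
$$\varepsilon\sum_{j=1}^nT_j-\Bigl(1+\frac2n\Bigr)\|X\|^2\ge E(\lambda)-\frac{2n+1}{n^2}\,\lambda^4\kappa^2.$$
Together with (19), this proves the lower bound. ∎

## Appendix: proof of (D)

This is the usual commutator argument. Constants here may depend on $n$ and $\varepsilon$.

Define $H$ on $D(S)$. By (2), $H_I$ and $[H_I,N_2]$ are bounded relative to $(N_2+1)^{1/2}$. By the Kato–Rellich theorem, $H+N_2$ is self-adjoint on $D(S)$, with graph norm equivalent to that of $S$. Hence
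$$D(H^*)\cap D(N_2)=D(S).$$

For $0<\delta\le1$, put $Q=(1+\delta N_2)^{-1}$ and $N_\delta=N_2Q=(1-Q)/\delta$. On $D(S)$ we have $[H,N_\delta]=Q[H_I,N_2]Q$. Therefore, uniformly in $\delta$,
$$\|[H,N_\delta]v\|\le C\|(N_\delta+1)^{1/2}v\|,\qquad\|[H,Q]\|\le C\sqrt\delta.$$

If $v\in D(H^*)$, the second bound shows that $Qv\in D(H^*)\cap D(N_2)=D(S)$ and that $HQv\to H^*v$ as $\delta\to0$. Thus $H$ is essentially self-adjoint.

For $v\in D(S)$, differentiate $e^{itH/\varepsilon}(N_\delta+1)v(t)$. The first bound and Gronwall's lemma give
$$\|(N_\delta+1)v(t)\|\le e^{C|t|}\|(N_2+1)v\|.$$
Letting $\delta\to0$ shows that $v(t)\in D(H^*)\cap D(N_2)=D(S)$, with $\|N_2v(t)\|$ locally bounded. Since $\|Hv(t)\|$ is constant, $\|Sv(t)\|$ is locally bounded too. ∎
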